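\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\B}{\mathcal B}\newcommand{\C}{\mathcal C}\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}\newcommand{\F}{\mathcal F}\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathcal M}\newcommand{\N}{\mathcal N}\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathcal T}\newcommand{\cZ}{\mathcal Z}
\newcommand{\CC}{\mathbb C}\newcommand{\Zed}{\mathbb Z}
\newcommand{\un}{\mathbf 1}\newcommand{\m}{^{-1}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nat}{Nat}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\FP}{FPdim}\DeclareMathOperator{\RT}{RT}
\newcommand{\Pic}{\mathrm{Pic}_{\mathrm{br}}}\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\vect}{\mathrm{Vec}}\newcommand{\svect}{\mathrm{sVec}}

\newtheorem{THEO}{Theorem}
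\newtheorem{PROP}{Proposition}
\newtheorem{COR}{Corollary}
\newtheorem{LEM}{Lemma}
\theoremstyle{definition}
\newtheorem*{DEF}{Definition}
\newtheorem*{REM}{Remark}

\title{Twines on Fusion Categories Come from Braidings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Twines and twists are what remains of a ribbon category when one keeps the double braiding and forgets the braiding. Brugui\`eres introduced them, together with turban categories, as a possible source of new invariants of links and $3$-manifolds. We determine what they yield for complex fusion categories. After applying a tensor functor to a category of bimodules, every twine becomes the double braiding of a braided fusion category, times a scalar coboundary. A non-degenerate twine on a fusion category without gradings is itself the double of a unique braiding. The link invariants of a turban fusion category are linear combinations of the Reshetikhin--Turaev invariants of a single ribbon fusion category, and its surgery invariant of $3$-manifolds is exactly the Reshetikhin--Turaev invariant of that category.
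\end{abstract}

\maketitle

\begin{verse}
They sought it with thimbles, they sought it with care;\\
They pursued it with forks and hope.
\end{verse}
\hfill{\small Lewis Carroll, \emph{The Hunting of the Snark}}

\tableofcontents

\section*{Introduction}

The Reshetikhin--Turaev invariants \cite{RT} are usually constructed from a braiding. Brugui\`eres \cite{Br2} noticed that for links the twist and the duality suffice. He axiomatized the double braiding under the name of \emph{twine}, showed that twines give representations of pure braid groups, and defined \emph{turban categories}, which give invariants of framed links although they need not be braided. He expected twines to be far more plentiful than braidings, and hoped that turban categories would produce new invariants, in particular of $3$-manifolds.

There is room for such a hope. The axioms of a twine never compare $X\otimes Y$ with $Y\otimes X$. They have solutions on categories with non-commutative fusion rules, and their solutions on a fusion category may vary continuously. So two questions arise: what are all the twines, and do they give new invariants? We answer both for fusion categories over $\CC$, the usual setting for surgery invariants.

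\medskip
The starting point is that the last axiom of a twine has a meaning in the Drinfeld centre: two canonical subcategories centralize each other (section 2, Proposition 1). This produces a braided category out of any twine. It follows that on a fusion category without gradings, non-degenerate twines and non-degenerate braidings are the same thing (Theorem 1).

In general this braided category is too small. In section 3 we study the obstructions to enlarging it. In section 4 we overcome them and prove the structure theorem: every twine is obtained from the double braiding of a braided fusion category by passing to bimodules over a transparent algebra, multiplying by a scalar coboundary, and restricting along a tensor functor (Theorem 2). Up to characters, twines therefore give no new representations of pure braid groups.

Section 5 deals with topology. A turban fusion category with non-zero Gauss sums does define an invariant of closed $3$-manifolds, but this is the Reshetikhin--Turaev invariant of a ribbon fusion category, which also accounts for all its link invariants (Theorem 3). No unitarity or non-degeneracy is assumed. Section 6 illustrates the results on graded vector spaces. Non-semisimple categories are not treated.

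\medskip
An equivalent of the notion of twine was found independently by Staic \cite{St}. Panaite, Staic and Van Oystaeyen \cite{PSV1,PSV2} proved the equivalence, related twines to lazy cocycles, and characterized those which are products of two braidings. I know of no earlier structure theorem for twines. Nikshych \cite{Ni} describes braidings by subcategories of the centre, and Theorem 1 follows that point of view. Our main external tool is the extension theory of Davydov and Nikshych \cite{DN}.

\section{Conventions and notations}

\subsection{Tensor categories}
We work over $\CC$ and refer to \cite{EGNO} for standard facts. Monoidal categories are treated as strict and multifusion categories are assumed indecomposable. Tensor functors between them are linear and strong monoidal, hence faithful. We write $XY$ for $X\otimes Y$ and omit identity factors from morphisms. For a braiding $c$ we put $c^2_{V,W}=c_{W,V}c_{V,W}$.

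The centre $\cZ(\M)$ of a multifusion category is a non-degenerate braided fusion category (see \cite{KZ} for the reduction to the fusion case). Its objects $V$ carry half-braidings $e_{V,X}:VX\to XV$, and $c_{V,W}=e_{V,W}$. The centralizer $\B'$ of a fusion subcategory $\B$ satisfies $\FP\B\cdot\FP\B'=\FP\cZ(\M)$.

\subsection{Twines}
Let $D_{X,Y}$ be a natural automorphism of $XY$ with $D_{\un,\un}=1$ and $D_{X,Y}D_{XY,Z}=D_{Y,Z}D_{X,YZ}$. Put
\[
f_{X,Y,Z}=D_{X,Y}\m D_{X,YZ}=D_{XY,Z}D_{Y,Z}\m,\qquad
b_{X,Y,Z}=D_{X,YZ}D_{X,Y}\m=D_{Y,Z}\m D_{XY,Z}.
\]
One pictures $X$ clasping $Z$ in front of $Y$, or behind it. Following \cite{Br2}, $D$ is a \emph{twine} if $f_{X,Y,Z}$ and $b_{Y,Z,T}$ commute on $XYZT$. The category is then \emph{entwined}, and a tensor functor is entwined if it preserves twines. The definitions give
\begin{gather}
b_{X,Y,Z}=D_{X,Y}f_{X,Y,Z}D_{X,Y}\m=D_{Y,Z}\m f_{X,Y,Z}D_{Y,Z},\label{conj}\\
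f_{XU,Y,Z}=f_{X,UY,Z}f_{U,Y,Z},\qquad f_{X,Y,UZ}=f_{X,Y,U}f_{X,YU,Z}.\label{mult}
\end{gather}
Formulae \eqref{mult} hold for $b$ with the factors in the opposite order.

An object $T$ is \emph{transparent} if $D_{T,X}=1$ for all $X$. Transparent objects are closed under tensor products and summands. A \emph{twist} is an automorphism $\theta$ of the identity functor such that $(\theta_X\m\otimes\theta_Y\m)\theta_{XY}$ is a twine. It is \emph{self-dual} if $\theta_{X^\vee}=\theta_X^\vee$.

\subsection{Algebras}
Let $R$ be an algebra in a braided category. An \emph{arrow} $V\leadsto W$ of $R$ is a morphism $V\to WR$. Arrows compose as maps of free right modules. An \emph{element} of $R$ is an arrow $\un\leadsto\un$, and an invertible element $g$ acts on $R$ and on its arrows by conjugation, denoted $\Ad g$. The product of the algebra $R\otimes S$ is defined using $c_{S,R}$. Subscripts, as in $u_1$ or $g_{13}$, indicate the factors in which an arrow is placed.

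\section{Twines and the Drinfeld centre}

Let $\M$ be an entwined multifusion category and $\cZ=\cZ(\M)$.

\begin{LEM}\label{exp}
The map $x\otimes z\mapsto (z\,e_{P,Y}\,x)_Y$ is a bijection
\[
\bigoplus_{P\in\mathrm{Irr}\,\cZ}\Hom(X,X'P)\otimes\Hom(PZ,Z')\longrightarrow\Nat_Y(XYZ,X'YZ').
\]
\end{LEM}

\begin{proof}
By duality, the target is $\Hom(X,X'\int_Y YUY^\vee)$ with $U=Z'Z^\vee$, duals being taken on the appropriate side. The end is the value at $U$ of the right adjoint of $\cZ\to\M$ \cite{DS,BV}. It thus equals $\bigoplus_P P\otimes\Hom_\M(P,U)$, with projections given by the half-braidings.
\end{proof}

So a natural transformation has an \emph{expansion} $\sum_\alpha z_\alpha e_{P_\alpha,Y}x_\alpha$ in which, for each simple $P$, the $x_\alpha$ with $P_\alpha=P$ are linearly independent, and so are the $z_\alpha$.

\begin{DEF}
The \emph{front category} $\F$ (resp.\ \emph{back category} $\B$) is the fusion subcategory of $\cZ$ generated by the $P_\alpha$ in the expansions of all $f_{X,-,Z}$ (resp.\ $b_{X,-,Z}$).
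\end{DEF}

If $V$ centralizes $\B$, the naturality of $e_V$ applied to an expansion gives
\begin{equation}\label{slide}
b_{X,VY,Z}\,e_{V,X}=e_{V,X}\,b_{X,Y,Z},\qquad e_{V,Z}\,b_{X,YV,Z}=b_{X,Y,Z}\,e_{V,Z}.
\end{equation}
The same holds for $f$ if $V$ centralizes $\F$.

Let $R_X\in\cZ$ be the internal endomorphism algebra of $X$. Its arrows $V\leadsto W$ are the morphisms $VX\to WX$. There are algebra morphisms
\begin{equation}\label{act}
R_X\otimes R_Z\to R_{XYZ},\qquad u_1\mapsto u,\quad v_2\mapsto e_{W,XY}\m\,v\,e_{V,XY}\qquad(u,v:V\leadsto W).
\end{equation}
Since $\Hom_\cZ(V,R_X\otimes R_Z)=\bigoplus_P\Hom(VX,XP)\otimes\Hom(PZ,Z)$, Lemma \ref{exp} says that they identify this space with $\Nat_Y(VXYZ,XYZ)$. In particular they are jointly injective as $Y$ varies, and by iteration the same is true with more factors. Also, $f_{X,-,Z}$ and $b_{X,-,Z}$ come from unique invertible elements $f^{X,Z}$ and $b^{X,Z}$ of $R_X\otimes R_Z$.

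\begin{PROP}\label{centre}
For $V\in\cZ$ put $\bar e_{V,X}=e_{V,X}D_{V,X}\m$.
\begin{enumerate}
\item[(a)] $\F$ and $\B$ centralize each other.
\item[(b)] If $V\in\B'$, then $e_{V,X}f_{V,X,Y}=D_{V,Y}e_{V,X}$ and $f_{X,Y,V}e_{V,Y}=e_{V,Y}D_{X,V}$.
\item[(c)] $V\mapsto\bar V=(V,\bar e)$ is a tensor equivalence $\F\to\B$.
\item[(d)] If $V,W\in\F$, then $D_{V,W}=c^2_{V,W}$ and $D_{X,V}\bar e_{V,X}=e_{V,X}$.
\end{enumerate}
\end{PROP}

\begin{proof}
(a) We claim that $f_{X,UYU',Z}$ and $b_{Y,U'ZU'',T}$ commute on $XUYU'ZU''T$. If $U'=\un$, they equal $f_{XU,Y,Z}f_{U,Y,Z}\m$ and $b_{Y,Z,U''T}b_{Y,Z,U''}\m$, and the twine axiom applies. In general $b_{Y,U'ZU'',T}=b_{U',ZU'',T}\m b_{YU',ZU'',T}$, and both factors fall under the first case.

Write $f=f^{X,Z}$ and $b=b^{Y,T}$. By joint injectivity, $f_{13}$ and $b_{24}$ commute in $R_X\otimes R_Y\otimes R_Z\otimes R_T$. But
\[
f_{13}b_{24}=c_{R_Z,R_Y}(f\otimes b),\qquad b_{24}f_{13}=c_{R_Y,R_Z}\m(f\otimes b).
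\]
Hence the image of $f$, seen as a map $R_X^\vee\to R_Z$, centralizes the image of $b$, seen as a map $R_T^\vee\to R_Y$. These images generate $\F$ and $\B$.

(b) By naturality of $D$ and \eqref{slide},
\begin{align*}
e_{V,X}f_{V,X,Y}D_{X,Y}&=D_{XV,Y}e_{V,X}=D_{V,Y}b_{X,V,Y}e_{V,X}=D_{V,Y}e_{V,X}D_{X,Y},\\
D_{X,Y}f_{X,Y,V}e_{V,Y}&=e_{V,Y}D_{X,VY}=e_{V,Y}b_{X,V,Y}D_{X,V}=D_{X,Y}e_{V,Y}D_{X,V}.
\end{align*}

(c) Put also $\tilde e_{V,X}=D_{X,V}\m e_{V,X}$. For $V,W\in\F\subset\B'$, part (b) and \eqref{slide} give
\begin{align*}
\bar e_{V,XY}&=e_{V,Y}e_{V,X}f_{V,X,Y}\m D_{V,X}\m=\bar e_{V,Y}\bar e_{V,X},\\
\bar e_{VW,X}&=e_{V,X}e_{W,X}b_{V,W,X}\m D_{W,X}\m=\bar e_{V,X}\bar e_{W,X},\\
\tilde e_{VW,X}&=D_{X,V}\m b_{X,V,W}\m e_{V,X}e_{W,X}=\tilde e_{V,X}\tilde e_{W,X}.
\end{align*}
Thus $V\mapsto\bar V$ is a tensor functor $\F\to\cZ$. It is fully faithful because $D$ is natural. Next, let $P\in\F$, $x:X\to XP$ and $z:PZ\to Z$. Then
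\begin{equation}\label{bar}
\begin{aligned}
D_{X,Y}(ze_{P,Y}x)D_{X,Y}\m&=z\,D_{X,Y}e_{P,Y}b_{X,P,Y}\m D_{P,Y}\m\,x=z\bar e_{P,Y}x,\\
D_{Y,Z}\m(ze_{P,Y}x)D_{Y,Z}&=z\,D_{Y,P}\m b_{Y,P,Z}\m e_{P,Y}D_{Y,Z}\,x=z\tilde e_{P,Y}x.
\end{aligned}
\end{equation}
By \eqref{conj}, replacing each $P_\alpha$ by $\bar P_\alpha$ turns an expansion of $f$ into one of $b$. So the image of $\F$ is $\B$.

(d) By (a) and (c), $e_{W,V}\bar e_{V,W}=1$, which is the first assertion. The second says that $\bar e=\tilde e$ on $\F$. Consider conjugation by $D_{XU,Y}$ and by $D_{Y,U'Z}\m$ on $\End(XUYU'Z)$. They agree on
\[
f_{XU,Y,U'Z},\qquad f_{XU,Y,U'},\qquad f_{U,Y,U'Z},\qquad f_{U,Y,U'}.
\]
Indeed \eqref{bar}, with any idle strands included in $x$ and $z$, shows that both give the corresponding $b$. By \eqref{mult}, $f_{X,UYU',Z}$ lies in the group generated by these four operators, so they agree on it too. For an expansion of $f_{X,-,Z}$, this reads
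\[
\sum_\alpha z_\alpha\, e_{P_\alpha,U'}\,(\bar e_{P_\alpha,Y}-\tilde e_{P_\alpha,Y})\,e_{P_\alpha,U}\,x_\alpha=0 .
\]
Lemma \ref{exp}, applied in $U$ and then in $U'$, gives $\bar e_{P_\alpha}=\tilde e_{P_\alpha}$. This equality passes to tensor products and summands, hence to $\F$.
\end{proof}

Call a twine on a fusion category \emph{non-degenerate} if $\un$ is the only transparent simple object.

\begin{THEO}\label{nondeg}
Let $\C$ be a fusion category with trivial universal grading group. Then $c\mapsto c^2$ is a bijection from the non-degenerate braidings of $\C$ to its non-degenerate twines.
\end{THEO}

\begin{proof}
Let $D$ be non-degenerate. Let $V\in\B'$ be simple, with a non-zero morphism $\phi:\un\to V$ in $\C$. By Proposition \ref{centre}(b) and naturality, $(D_{V,Z}-1)e_{V,Y}\phi=0$ for all $Y,Z$. So $V$ is transparent by Lemma \ref{exp}, and is a multiple of $\un$ in $\C$. A half-braiding on such an object is a representation of the universal grading group. Hence $V=\un$, and $\B'\to\C$ is fully faithful.

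Now $\F\subset\B'$, so
\[
(\FP\C)^2=\FP\F\cdot\FP\B'\le(\FP\B')^2\le(\FP\C)^2 .
\]
Thus $\F=\B'\to\C$ is an equivalence. It defines a braiding whose double is $D$, by Proposition \ref{centre}(d), and which is therefore non-degenerate.

If $c'$ is any braiding with double $D$, then $f_{X,Y,Z}={c'_{X,Y}}\m D_{X,Z}c'_{X,Y}$ has the form $z\,c'_{P,Y}\,x$ with $P=X^\vee X$. So $\F$ lies in the image of $(\C,c')$ in the centre, and $c'$ is the braiding just found.
\end{proof}

\begin{COR}
Let $\C$ be a non-pointed fusion category whose only fusion subcategories are $\vect$ and $\C$. Every twine $D\neq1$ on $\C$ is the double of a unique braiding, which is non-degenerate.
\end{COR}

Indeed $\C$ has no non-trivial grading, and its transparent objects form a proper fusion subcategory.

\section{Braided module categories}

\subsection{Extension theory}
We recall what we need from \cite{DN}. Let $\F$ be a braided fusion category. A \emph{braided module category} is a finite semisimple left $\F$-module category with natural automorphisms $\sigma_{V,X}$ of $VX$ such that $\sigma_{\un,X}=1$ and
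\[
\sigma_{V,WX}=c_{W,V}\sigma_{V,X}c_{V,W},\qquad \sigma_{VW,X}=c_{V,W}\m\sigma_{V,X}c_{V,W}\sigma_{W,X}.
\]
These form a braided monoidal $2$-category \cite[\S4]{DN}.

We use its description by algebras (compare \cite{BBJ}). On the category $\F_R$ of right $R$-modules, $\sigma$ is given by arrows $\sigma:V\leadsto V$. The product of $\F_R$ and $\F_S$ is $\F_{R\otimes S}$, with arrows $\sigma_1\sigma_2$. The braiding is the transposition of factors, corrected by $\sigma$. It is induced by the algebra isomorphism
\[
\beta:R\otimes S\to S\otimes R,\qquad \beta(u_1)=u_2,\quad\beta(v_2\sigma_1\m)=v_1\qquad(u,v:V\leadsto\un).
\]
These formulae determine $\beta$ and imply the two hexagon identities. Likewise the automorphism $\beta^2=\beta_{S,R}\beta_{R,S}$ is determined by
\begin{equation}\label{beta}
\beta^2(u_1)=u_1\sigma_2,\qquad\beta^2(v_2\sigma_1\m)=v_2 .
\end{equation}
If $R=xx^\vee$ and $S=yy^\vee$ for objects $x,y$ of a braided category containing $\F$, and $\sigma=c^2$, then $\beta$ is conjugation by $c_{x,y}$.

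The classes of invertible braided module categories form an abelian group $\Pic(\F)$. It is finite, by the exact sequence of \cite[\S5]{DN} and the finiteness of Brauer--Picard groups \cite{ENO}. An autoequivalence of an invertible braided module category is isomorphic to $q\otimes-$ for a unique invertible object $q$ centralizing $\F$. Thus the self-braiding $\beta_{R,R}$ defines such an object $Q(\F_R)$. The map $Q$ is quadratic, and its polarization is the class of $\beta^2$. (The opposite convention for $\beta$ only inverts $Q$.) We use two further results \cite[\S\S1.4, 2, 8]{DN}.
\begin{enumerate}
\item[(E1)] Let $A$ be a finite abelian group and $\rho:A\to\Pic(\F)$ a homomorphism with $Q\rho=1$. Then $\rho$ lifts to a braided functor, and a lift has an obstruction class in $H^4_{\mathrm{br}}(A,\CC^\times)$, compatible with pull-back. If this class vanishes, there is a braided fusion category $\N=\bigoplus_{a\in A}\N_a$ with $\N_0=\F$ and with $(\N_a,c^2)$ of class $\rho(a)$.
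\item[(E2)] (Eilenberg--Mac Lane.) There is a natural exact sequence
\[0\to\Hom(A[2],\CC^\times)\to H^4_{\mathrm{br}}(A,\CC^\times)\to\Ext(A,\Hom(A,\CC^\times)).\]
\end{enumerate}

\begin{LEM}\label{ext}
If $Q$ is trivial on the subgroup generated by $a_1,\dots,a_r\in\Pic(\F)$, then $\F$ has a braided graded extension in which each $a_i$ is the class of a component.
\end{LEM}

\begin{proof}
Send the generators of $(\Zed/m)^r$ to the $a_i$, for suitable $m$, and choose a lift. Pull-back to $(\Zed/m^2)^r$ is zero on the $\Ext$ term of (E2). Further pull-back to $(\Zed/2m^2)^r$ is zero on the $\Hom$ term. The obstruction then vanishes.
\end{proof}

\subsection{The module categories of a twine}
Let $\F$ again be the front category of $\M$. By Proposition \ref{centre}(b,d), $\sigma_{V,X}=D_{V,X}$ makes $\M$ a braided $\F$-module category. From now on $R_X$ denotes the internal endomorphism algebra \emph{in $\F$}. It is the largest subobject in $\F$ of the former $R_X$, and $f^{X,Z}$ is still an element of $R_X\otimes R_Z$.

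\begin{LEM}\label{inner}
On $R_X\otimes R_Z$ we have $\beta^2=\Ad f^{X,Z}$.
\end{LEM}

\begin{proof}
It suffices to check \eqref{beta} after applying \eqref{act}. There $\sigma_2$ becomes $f_{V,XY,Z}$, by Proposition \ref{centre}(b), and $v_2\sigma_1\m$ becomes $v\,e_{V,Y}\bar e_{V,X}$. Now
\begin{align*}
f_{X,Y,Z}\,u&=u\,f_{VX,Y,Z}=u\,f_{V,XY,Z}\,f_{X,Y,Z},\\
f_{X,Y,Z}\,v\,e_{V,Y}\bar e_{V,X}&=v\,f_{X,Y,V}\,e_{V,Y}\,f_{X,VY,Z}\,\bar e_{V,X}\\
&=v\,e_{V,Y}D_{X,V}\bar e_{V,X}\,f_{X,Y,Z}=v\,e_{V,XY}\,f_{X,Y,Z}.
\end{align*}
The last line uses \eqref{slide} for $\bar V$, which centralizes $\F$, and Proposition \ref{centre}(b,d).
\end{proof}

The objects of $\F$ which are transparent in $\M$ form a fusion subcategory $\E$. It centralizes $\F$, so it is symmetric. We call $\M$ \emph{reduced} if $\E$ is $\vect$ or $\svect$. In the second case $\psi$ denotes the odd line.

\begin{LEM}\label{red}
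There is an entwined tensor functor from $\M$ to a reduced entwined multifusion category.
\end{LEM}

\begin{proof}
If $\M$ is not reduced, Deligne's theorem gives a Tannakian subcategory $\mathrm{Rep}\,G\subset\E$ with $G\ne1$. Let $O$ be its algebra of functions on $G$. Then $\M_O$ is a multifusion category whose objects are summands of free modules. By Proposition \ref{centre}(d) and \eqref{slide},
\[
D_{OX,Y}=D_{X,Y},\qquad D_{X,OY}\,e_{O,X}=e_{O,X}D_{X,Y}.
\]
So $D$ is natural for morphisms of free modules, and extends to a twine on $\M_O$ for which $\M\to\M_O$ is entwined.

Since $O$ centralizes $\F$, there is a tensor functor $\F_O\to\cZ(\M_O)$. The expansions of $f$ in $\M$ show that the new front category lies in the subcategory generated by its image. Its Frobenius--Perron dimension is thus at most $\FP\F/|G|$. Repeating the construction, we stop after finitely many steps.
\end{proof}

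\begin{PROP}\label{azu}
Let $\M$ be reduced, and let $\cL_i$ $(i\in I)$ be its indecomposable summands as an $\F$-module category. Then the $\cL_i$ are invertible, the polarization of $Q$ is trivial on each pair $(\cL_i,\cL_j)$, and $Q(\cL_i)\in\E$.
\end{PROP}

\begin{proof}
Let $X\in\cL_i$ be simple and $R=R_X$, with product $\mu$, so that $\cL_i\simeq\F_R$. Invertibility means that the tensor functor $\F\to{}_R\F_R$, $V\mapsto VR$, is an equivalence \cite[\S4]{ENO}. Both categories have the same Frobenius--Perron dimension, so it suffices to prove full faithfulness.

Let $V$ be simple. A non-zero bimodule map $VR\to R$ is a monomorphism $u:V\to R$ with $\mu(1\otimes u)=\mu(u\otimes1)c_{R,V}$. Then $u_1$ commutes with every element of $R\otimes R_Z$. By Lemma \ref{inner}, $u_1\sigma_2=u_1$. As $u$ is monic, $D_{V,Z}=1$ for all $Z$, that is, $V\in\E$. If $V=\psi$, then $u$ is an isomorphism $\psi X\to X$, while $\mu(u\otimes u)=-\mu(u\otimes u)$, which is absurd. So $V=\un$ and $u$ is a scalar. This proves full faithfulness.

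The second assertion follows from Lemma \ref{inner}, since inner automorphisms induce trivial autoequivalences.

For the third, let $S=R_Z$ and work in $R\otimes R\otimes S$. Put $\beta_1=\beta_{R,R}\otimes1$, $h=f^{X,X}_{12}$, $f=f^{X,Z}$ and $g=f_{13}f_{23}$. By the hexagons and Lemma \ref{inner}, $\Ad g$ is $\beta^2$ for the pair $(R\otimes R,S)$, and $\Ad(hf_{13})$ is $\beta^2$ for the pair $(R,R\otimes S)$. By \eqref{beta} with $V=\un$, $g$ commutes with $h$, and $hf_{13}$ commutes with $f_{23}$. Since $\beta_1(f_{13})=f_{23}$ and $\beta_1^2=\Ad h$,
\[
\beta_1(g)=f_{23}\,hf_{13}h\m=hf_{13}f_{23}h\m=g .
\]
Let $q=Q(\cL_i)$. By definition, $\beta_{R,R}^{\pm1}$ is conjugation by an invertible arrow $s:q\leadsto\un$ of $R\otimes R$. As $q$ centralizes $S$, conjugation by $s_{12}$ is $\beta_1^{\pm1}$. So $s_{12}$ commutes with $g$. By \eqref{beta}, $s_{12}=\Ad g(s_{12})=s_{12}\sigma_3$. Hence $D_{q,Z}=1$.
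\end{proof}

\section{The structure of entwined fusion categories}

Let $\N$ be a braided fusion category, and let $\Lambda=\bigoplus_{i\in I}\Lambda_i$ be a finite product of indecomposable separable algebras which are transparent in $\N$. The bimodules $P=\bigoplus P_{ij}$ form a multifusion category ${}_\Lambda\N_\Lambda$, usually not braided. By transparency, $c^2_{P,P'}$ commutes with the actions of $\Lambda$. It descends to $P\otimes_\Lambda P'$ and defines a twine.

\begin{DEF}
A \emph{standard} entwined category is ${}_\Lambda\N_\Lambda$ with the twine
\[
\frac{w_{ik}}{w_{ij}w_{jk}}\;c^2\qquad\text{on }P_{ij}\otimes_\Lambda P'_{jk},
\]
where the $w_{ij}$ are non-zero scalars with $w_{ii}=1$.
\end{DEF}

If all $\Lambda_i$ equal $\un$, this is the category of matrices with entries in $\N$. We need only one other algebra, the Clifford algebra $\Cl=\un\oplus\psi$ in a transparent copy of $\svect$.

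\begin{THEO}\label{main}
Every entwined fusion category admits an entwined tensor functor $\Phi$ to a standard entwined category. One may take each $\Lambda_i$ to be $\un$ or $\Cl$.
\end{THEO}

Tensor functors being faithful, this characterizes twines among all automorphisms of $\otimes$.

Recall that a twine makes the pure braid group act on $X_1\cdots X_n$, the generators acting by the operators $f$ \cite[Theorem 1]{Br2}.

\begin{COR}
For each entwined fusion category $\C$ there is a braided fusion category $\N$ with the following property. Every pure braid representation $\Hom_\C(W,X_1\cdots X_n)$ is a direct summand of a sum of representations $\chi\otimes\Hom_\N(y,x_1\cdots x_n)$, with $\chi$ one-dimensional.
\end{COR}

\begin{proof}
The space embeds in $\Hom_\N(\Phi W,\Phi(X_1\cdots X_n))$ as a module over the semisimple algebra $\End(X_1\cdots X_n)$. Moreover $\Phi(X_1\cdots X_n)$ is an equivariant summand of $\bigoplus\Phi(X_1)_{i_0i_1}\cdots\Phi(X_n)_{i_{n-1}i_n}$. On each term, $w$ multiplies each generator by a scalar.
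\end{proof}

\subsection*{Proof of Theorem \ref{main}}
By Lemma \ref{red}, it suffices to treat a reduced multifusion category $\M$.

\smallskip
1) \emph{The braided category.} Put $\Lambda_i=\un$ if $Q(\cL_i)=\un$, and $\Lambda_i=\Cl$ if $Q(\cL_i)=\psi$. We give $\F_\Cl$ the structure $\sigma=c^2$. Its square in $\Pic(\F)$ is trivial, because $\Cl\otimes\Cl$ is the endomorphism algebra of $\un\oplus\psi$. Its self-braiding exchanges the two odd generators of $\Cl\otimes\Cl$. This is conjugation by their difference, which is odd, so $Q(\F_\Cl)=\psi$. By \eqref{beta} and the transparency of $\psi$, the polarization of $Q$ is trivial on $(\F_\Cl,\F_\Cl)$ and on $(\cL_i,\F_\Cl)$.

By Proposition \ref{azu}, $Q$ is therefore trivial on the group generated by the classes $a_i=[\cL_i][\F_{\Lambda_i}]$. Lemma \ref{ext} provides $\N$, with components $\N_i$ of class $a_i$ whose degrees generate the grading group. The objects of $\E$ centralize $\F$ and the $\N_i$, so $\Lambda=\bigoplus\Lambda_i$ is transparent in $\N$.

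\smallskip
2) \emph{The functor.} The category of right $\Lambda_i$-modules in $\N_i$ has class $a_i[\F_{\Lambda_i}]=[\cL_i]$. Choosing equivalences, we get a fully faithful $\F$-module functor $G:\M\to\N_\Lambda$ which carries $D_{V,X}$ to $c^2_{V,GX}$. Since $\N\boxtimes_\F\N_i\simeq\N$, it induces an equivalence $\N\boxtimes_\F\M\simeq\N_\Lambda$. Right multiplication thus makes $\M$ act on $\N_\Lambda$ by $\N$-module functors. This is a tensor functor $\Phi:\M\to{}_\Lambda\N_\Lambda$, and $G$ is a bimodule functor:
\[
G(VZX)\simeq V\,GZ\otimes_\Lambda\Phi X .
\]

\smallskip
3) \emph{Comparison of the twines.} For homogeneous $x,y\in\N$, the algebras $xx^\vee$ and $yy^\vee$ lie in $\F$, and $c^2_{x,y}$ is given by a unique element $g^{x,y}$ of their tensor product. We have $\Ad g^{x,y}=\beta^2$ and $g^{t,xy}=g^{t,x}_{12}g^{t,y}_{13}$. By transparency, both legs of $g^{x,y}$ commute with any actions of $\Lambda$ on $x$ and $y$.

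Let $T\in\cL_i$ and $W\in\cL_j$ be non-zero. The functor $G$ identifies $R_T$ with the commutant of $\Lambda$ in $GT\,(GT)^\vee$. So $g^{GT,GW}$ is an element of $R_T\otimes R_W$, and by Lemma \ref{inner} it induces the same automorphism as $f^{T,W}$. This algebra represents an invertible module category, so its central elements are scalars. Hence
\[
f^{T,W}=\lambda_{ij}\,g^{GT,GW}.
\]
The scalar depends only on $i$ and $j$, as one sees by taking $T$ and $W$ to contain all simple objects of $\cL_i$ and $\cL_j$.

Let $Z\in\cL_i$ and $X\in\M$. By \eqref{mult}, $f^{Z,ZX}=f^{Z,Z}_{12}f^{Z,X}_{13}$ in $R_Z\otimes R_{ZX}$, where the right side is mapped there by $R_Z\otimes R_X\to R_{ZX}$. The analogous identity holds for $g$. On the component of $ZX$ in $\cL_j$ we obtain
\[
f^{Z,X}_{13}=w_{ij}\m\,g_{13}^{GZ,\Phi(X)_{ij}},\qquad w_{ij}=\lambda_{ii}/\lambda_{ij}.
\]
Apply the left action $R_Z\otimes R_{ZX}\to R_{ZX}$. It sends $f_{13}$ to $D_{Z,X}$ and $g_{13}$ to $c^2$. Thus
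\[
G(D_{Z,X})=w_{ij}\m\,c^2\qquad\text{on }GZ\otimes_\Lambda\Phi(X)_{ij}.
\]
Finally $1_Z\otimes D_{X,Y}=D_{Z,X}D_{ZX,Y}D_{Z,XY}\m$, and $c^2$ satisfies the same identity. So $\Phi(D_{X,Y})$ agrees with the standard twine on $\Phi(X)_{ij}\otimes_\Lambda\Phi(Y)_{jk}$ after applying $GZ\otimes_{\Lambda_i}-$. This functor is faithful for $Z\neq0$. \qed

\section{Turban categories and their invariants}

By a \emph{turban fusion category} we mean a spherical fusion category $\C$ with a self-dual twist, admitting a monoidal functor from $\C$-coloured turban tangles which respects colours and preserves twists and dualities. Turban tangles are the framed tangles generated by twists, evaluations and coevaluations, and they include all framed links. The axioms of \cite{Br2} are designed to provide this functor \cite[Theorem 4]{Br2}, and we use nothing else about them.

Let $J_\C(L;X_1,\dots,X_n)$ be the resulting invariant of coloured framed links, extended multilinearly to the complexified Grothendieck ring $K(\C)$. It is multiplicative on split unions, and colouring a component by $XY$ amounts to doubling it. For a ribbon fusion category $\N$ we write $\RT_\N$ instead of $J_\N$. The normalized Kirby colour
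\[
\omega_\C=\frac1{\dim\C}\sum_{X\text{ simple}}\dim(X)\,X
\]
has dimension $1$ and satisfies $X\omega_\C=\dim(X)\omega_\C$.

\begin{THEO}\label{turban}
Let $\C$ be a turban fusion category. There exist a ribbon fusion category $\N$ and a linear map $\varphi:K(\C)\to K(\N)$ such that, for every framed link $L$,
\begin{align*}
J_\C(L;X_1,\dots,X_n)&=\RT_\N(L;\varphi X_1,\dots,\varphi X_n),\\
J_\C(L;\omega_\C,\dots,\omega_\C)&=\RT_\N(L;\omega_\N,\dots,\omega_\N).
\end{align*}
\end{THEO}

The surgery construction applies to any ribbon fusion category with non-zero Gauss sums \cite{RT,Br1}, whence:

\begin{COR}
Assume that the values $\gamma_\pm$ of $J_\C$ on the $\pm1$-framed unknots coloured by $\omega_\C$ are non-zero. Let $n_\pm$ be the numbers of positive and negative eigenvalues of the linking matrix of $L$. Then $\gamma_+^{-n_+}\gamma_-^{-n_-}J_\C(L;\omega_\C,\dots,\omega_\C)$ depends only on the $3$-manifold obtained by surgery on $L$. It is the Reshetikhin--Turaev invariant of $\N$, normalized to be $1$ on $S^3$ and on $S^1\times S^2$.
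\end{COR}

\subsection*{Proof of Theorem \ref{turban}}
We first adapt Vafa's determinant argument \cite{Va}.

\begin{LEM}\label{vafa}
The twist of a turban fusion category has finite order.
\end{LEM}

\begin{proof}
For an automorphism $g$ of $X$, put
\[
\delta(g)=\sum_{W\text{ simple}}\dim W\otimes\det\bigl(g\mid\Hom(W,X)\bigr)\in\CC\otimes_\Zed\CC^\times .
\]
Then $\delta(gg')=\delta(g)+\delta(g')$. Also $\delta(g)=\sum_\lambda\tr(p_\lambda)\otimes\lambda$, where the $p_\lambda$ are the generalized eigenprojections, so $\delta(g)$ is determined by the numbers $\tr(g^k)$. In the closure of $f_{X,Y,Z}^k$ the middle strand is a split unknot. Hence $\delta(f_{X,Y,Z})=\dim Y\,\delta(D_{X,Z})$.

The linear map $\partial Y=\delta(D_{X,Y})$ thus satisfies $\partial(YZ)=\dim Z\,\partial Y+\dim Y\,\partial Z$. Taking $Z=\omega_\C$ gives $\partial=0$. Then $X\mapsto\delta(\theta_X)$ satisfies the same identity and vanishes too. For simple $X$ this says that $\theta_X$ is a root of unity.
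\end{proof}

Take $\Phi:\C\to\cS={}_\Lambda\N_\Lambda$ as in Theorem \ref{main}. The condition that $\Phi(X)_{ij}\ne0$ for some $X$ is an equivalence relation on $I$. Keeping one class, we may assume that it always holds.

Let $\E$ now be the category, $\vect$ or $\svect$, generated by $\Lambda$, and let $\T={}_\Lambda\E_\Lambda$ with the identity twist. By transparency,
\begin{equation}\label{cover}
\N\boxtimes\T\to\cS,\qquad x\boxtimes t\mapsto xt
\end{equation}
is a tensor functor carrying $c^2\boxtimes1$ to $c^2$. Every bimodule $P$ is a summand of an object of its image, namely $\Lambda P\Lambda$.

\smallskip
1) \emph{We may assume that $\N$ is ribbon, $\theta_\Lambda=1$ and $\Phi(\theta_X)=\theta_{\Phi X}$.}

For any twine, put $\nu_X=(\mathrm{ev}\circ D_{X,X^\vee}\m\otimes1)(1\otimes\mathrm{coev})$. A twist is self-dual if and only if $\theta^2=\nu$ \cite[\S4]{Br2}. In $\N$ one has $\nu_{xy}=(\nu_x\otimes\nu_y)(c^2)^2$. The pairs $(x,\tau)$, with $\tau\in\End(x)$ and $\tau^2=\nu_x$, form a ribbon fusion category $\N^\sharp$, with product $(xx',(\tau\otimes\tau')c^2)$ and twist $\tau$ \cite{KT}.

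Let $\tau_X$ be $w_{ij}\m\Phi(\theta_X)$ on $\Phi(X)_{ij}$, so that $\tau_{XY}=(\tau_X\otimes\tau_Y)c^2$. By \eqref{cover}, the operator $\nu$ of the standard twine on $P_{ij}$ is $w_{ij}w_{ji}$ times the operator $\nu$ of $\N$. Hence $\tau^2\nu\m=w_{ji}/w_{ij}$. The left side is multiplicative, so $w_{ji}/w_{ij}=u_j^2/u_i^2$ for some scalars $u_i$. Replacing $w_{ij}$ by $w_{ij}u_j/u_i$ does not change the twine, and makes $w$ symmetric. Now $X\mapsto(\Phi X,\tau_X)$ lifts $\Phi$ to bimodules over $(\Lambda,1)$ in $\N^\sharp$.

By Lemma \ref{vafa} for $\C$ and for $\N^\sharp$, there is an $m$ with all $w_{ij}^m=1$. Order $I$, and let $\mathcal P$ be the category of $(\Zed/m)^I$-graded vector spaces with braiding $\kappa(n,n')=\prod_{i<j}w_{ij}^{-n_in'_j}$ and twist $\kappa(n,n)$. Let $\ell_{ij}$ be the line of degree $\epsilon_i-\epsilon_j$, where $(\epsilon_i)$ is the standard basis. Its twist is $w_{ij}$. It remains to replace $\N$ by $\N^\sharp\boxtimes\mathcal P$, and $\Phi(X)_{ij}$ by $\Phi(X)_{ij}\boxtimes\ell_{ij}$.

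\smallskip
If $\E=\svect$, then $\theta_\psi=1$ forces $\dim\psi=-1$. So $\psi x\not\simeq x$ for simple $x$, and $\RT_\N$ factors in each variable through $\bar K=K(\N)/(\psi+1)$. If $\E=\vect$, put $\bar K=K(\N)$. For simple $x$ and $t$ the bimodule $xt$ is simple, because $\un$ is the only summand of $x^\vee x$ in $\E$. So all simple bimodules have this form, with $x$ determined up to $\psi$.

\smallskip
2) \emph{A formula for $J_\C$.} The category $\cS$ need not be pivotal. Let $\hat\cS$ be the pivotal category of pairs $(P,a)$, where $a$ is an isomorphism from $P$ to its double dual. The pivotal structure of $\C$ lifts $\Phi$ to a pivotal functor $\hat\Phi:\C\to\hat\cS$.

An object of $\hat\cS$ is a sum of simple objects tensored with unipotent Jordan blocks. If a block of size $>1$ occurred in $\hat\Phi X$, the objects $\hat\Phi((XX^\vee)^k)$ would contain blocks of unbounded size. This is impossible, as $\C$ has finitely many simple objects. So the summands of the $\hat\Phi X$ form a pivotal multifusion category $\D=\bigoplus\D_{ij}$, with unit $\bigoplus\un_i$.

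For $y\in\D_{ij}$ let $d(y)\in\End(\un_i)=\CC$ be its right dimension. A simple $y$ is the product of a simple $x\in\N$, with its ribbon pivotal structure, and a pair $(t,a)$ with $t\in\T$ simple. Put
\[
\pi(y)=d(t,a)\,x=\frac{d(y)}{\dim x}\,x\in\bar K .
\]
The linear extension of $\pi$ is multiplicative on composable objects. Moreover $d(y)d(y^\vee)>0$, being $(\dim x)^2$ times the squared norm of $t$, which is $1$ or $2$.

Present $L$, with any order on its components, as the right closure of a string link. Present the latter as an iterated contraction of a ribbon pure braid \cite[\S4]{Br2}. This presentation defines a natural endomorphism of $X_1\cdots X_n$ in any category with duals and a twist, and twist-preserving tensor functors preserve it. Its trace is $J_\C$ in $\C$ and $\RT_\N$ in $\N$, and in $\T$ it is the identity. By \eqref{cover}, its right trace on composable simple objects $y_1,\dots,y_n$ of $\D$ is $\RT_\N(L;\pi y_1,\dots,\pi y_n)$. Putting $\chi(X)_{ij}=\pi(\hat\Phi(X)_{ij})$, we get for any $i_0$
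\begin{equation}\label{sum}
J_\C(L;X_1,\dots,X_n)=\sum_{i_1,\dots,i_n}\RT_\N\bigl(L;\chi(X_1)_{i_0i_1},\dots,\chi(X_n)_{i_{n-1}i_n}\bigr).
\end{equation}

\smallskip
3) \emph{A grading.} Let $N_{ij}$ be the set of simple $x\in\N$ such that some $xt$ underlies a simple object of $\D_{ij}$. Then $N_{ij}^\vee=N_{ji}$, and the summands of $N_{ij}N_{jk}$ lie in $N_{ik}$. If $z\in N_{ii}$ and $x\in N_{ji}$, then $z$ is a summand of $xzx^\vee$, since $\N$ is braided. So $N_{ii}$ is independent of $i$. It spans a fusion subcategory $\N_0$.

Replace $\N$ by the subcategory generated by all $N_{ij}$. Then $xx^\vee\in\N_0$ for every simple $x$. Hence $\N$ is faithfully graded by a finite abelian group $A$, with trivial component $\N_0$. Each $N_{ij}$ lies in one degree $a_{ij}$. These degrees generate $A$, and $a_{ii}=0$. Let $\omega_a$ be the sum $\sum\dim(x)x$ over the simple objects of degree $a$, normalized to have dimension $1$. Then $x\omega_a=\dim(x)\omega_{a+\deg x}$, and $\omega_\N$ is the average of the $\omega_a$.

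\smallskip
4) \emph{The Kirby colour.} We claim that
\begin{equation}\label{kirby}
\chi(\omega_\C)_{ij}=m_j\,\omega_{a_{ij}},\qquad\text{with } m_j>0,\quad \sum_j m_j=1 .
\end{equation}
Let $\Gamma:\D\to\C$ be the right adjoint of $\hat\Phi$. Then $\dim\C\cdot\hat\Phi(\omega_\C)=\sum_y\dim(\Gamma y)\,y$, summed over simple $y$, and the numbers $\dim\Gamma y$ are real. Put $\alpha_i=\dim\Gamma\un_i$.

We argue as for the uniqueness of module traces \cite{Sch}. A simple $y\in\D_{ij}$ is the image of an idempotent of some $\un_i\hat\Phi X$, whose right partial trace over $\hat\Phi X$ is $d(y)$. The functor $\Gamma$ is a $\C$-bimodule functor and $\hat\Phi$ is pivotal, so $\Gamma$ commutes with such partial traces. Using both sides, we find
\[
\dim\Gamma y=\alpha_i\,d(y)=\alpha_j\,d(y^\vee).
\]
The $\alpha_i$ cannot all vanish, since $\hat\Phi(\omega_\C)$ has dimension $1$. As $d(y)d(y^\vee)>0$, they are all non-zero and of the same sign.

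Put $\Omega_{ij}=\sum d(y^\vee)y$, over the simple objects of $\D_{ij}$. Thus $\hat\Phi(\omega_\C)_{ij}=\alpha_j\Omega_{ij}/\dim\C$. Frobenius reciprocity gives $z\Omega_{ij}=d(z)\Omega_{hj}$ for $z\in\D_{hi}$. Applying $d$, we see that $\Delta_j=d(\Omega_{ij})>0$ is independent of $i$. Applying $\pi$ with $h=i$, we see that each object of $\N_0$ acts on $\pi(\Omega_{ij})$ by its dimension. Hence
\[
\pi(\Omega_{ij})=\omega_0\,\pi(\Omega_{ij})=\Delta_j\,\omega_{a_{ij}}.
\]
Put $m_j=\alpha_j\Delta_j/\dim\C$. These numbers have the same sign, and their sum is $\dim\omega_\C=1$. This proves \eqref{kirby}.

\smallskip
5) \emph{Conclusion.} Add to $L$ a split $0$-framed unknot coloured by $\omega_\C$ for each component. This does not change $J_\C$. Order the components so that one unknot precedes each component of $L$, and apply \eqref{sum}. By \eqref{kirby}, an unknot contributes a factor $m_j$, whatever the previous index. The sums decouple, and we obtain the first formula of the theorem with
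\[
\varphi(X)=\sum_{i,j}m_i\,\chi(X)_{ij},
\]
lifted linearly from $\bar K$ to $K(\N)$.

Since $\omega_\C^k=\omega_\C$, this formula applied to the $k$-fold parallel of $L$ gives
\[
J_\C(L;\omega_\C,\dots,\omega_\C)=\RT_\N\bigl(L;\varphi(\omega_\C)^k,\dots,\varphi(\omega_\C)^k\bigr)\qquad(k\ge1).
\]
In $\bar K$ we have $\varphi(\omega_\C)=\sum m_im_j\omega_{a_{ij}}=\sum_a p(a)\omega_a$, where $p$ is a probability measure whose support contains $0$ and generates $A$. The convolution powers of $p$ tend to the uniform measure. As $\omega_a\omega_b=\omega_{a+b}$, the powers $\varphi(\omega_\C)^k$ tend to $\omega_\N$. The second formula follows. \qed

\section{An example: graded vector spaces}

Let $G$ be a finite group. The twines of the category of $G$-graded vector spaces are the normalized $2$-cocycles $\delta:G\times G\to\CC^\times$ \cite[\S6.1]{Br2}. Theorem \ref{main} holds with $\N=\vect$ and $I=G$. The functor $\Phi$ sends $g$ to the permutation matrix $i\mapsto ig$, and $w_{i,ig}=\delta(i,g)\m$. The values of $\delta$ need not be roots of unity, so the scalars $w_{ij}$ cannot be omitted from that theorem.

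\begin{REM}
Any function $\theta:G\to\CC^\times$ with $\theta(1)=1$ and $\theta(g\m)=\theta(g)$ is a self-dual twist. Section 6.1 of the preprint \cite{Br2} states that all of these are turban structures, which would contradict Lemma \ref{vafa}. In fact most of them do not give link invariants. For $G=\{1,g\}$ and $\theta(g)=t$, we have $D_{g,g}=t^{-2}$ and $f_{g,g,g}=t^2$. The closures of these two pure braids differ by a split unknot, so invariance requires $t^4=1$.
\end{REM}

\end{document}
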